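# Generalized Feynman–Kac semigroups without symmetry: an exact $L^p$ criterion and a sharp converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Sun characterized the $L^2$ quasi-contractivity of generalized Feynman–Kac semigroups for non-symmetric Dirichlet forms, assuming either a finite dissymmetric jumping measure or a differential structure. We remove these assumptions and prove the criterion for lower bounded semi-Dirichlet forms, distributional potentials and all $1<p<\infty$. We also determine what strong continuity implies about the perturbed form. For diffusions with sector constant $\kappa$, it implies lower semi-boundedness once the perturbation is divided by $1+\kappa^2$, and this constant is optimal. For jump processes no such constant exists.

## 1. Introduction

### Known results

Let $X$ be a right process associated with a Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E;m)$. For $u\in\mathcal F$, let $N^u$ be the zero-energy part in Fukushima's decomposition $\tilde u(X_t)-\tilde u(X_0)=M^u_t+N^u_t$. Put
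$$P^u_tf(x)=E_x[e^{N^u_t}f(X_t)],\qquad Q^u(f,f)=\mathcal E(f,f)+\mathcal E(u,f^2).$$
Consider three properties:

1. $Q^u$ is lower semi-bounded on $\mathcal F_b=\mathcal F\cap L^\infty$.
2. $\|P^u_t\|_{2\to2}\le e^{\alpha t}$ for some $\alpha$ and all $t>0$.
3. $(P^u_t)$ is a strongly continuous semigroup on $L^2$.

For symmetric forms these are equivalent. This was proved by Chen and Sun [CS] for diffusions and by Chen, Ma and Sun [CMS] in general; see also Chen, Fitzsimmons, Kuwae and Zhang [CFKZ].

For non-symmetric forms, Ma and Sun [MS] proved $1\Leftrightarrow2\Rightarrow3$ under either of two hypotheses. The first is that the dissymmetric part $J_1$ of the jumping measure is finite, which fails already for a biased random walk on $\mathbb Z$. The second is that $E$ is open in $\mathbb R^d$ and $C_c^\infty(E)$ is a core. Han and Ma [HM] obtained a semi-Dirichlet version for bounded $u$, assuming a finite jumping measure or a differential structure, together with further conditions. Erbar, Rigoni, Sturm and Tamanini [ERST] treat quasi-local distributions as potentials for symmetric strongly local forms.

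### Setting

Let $E$ be a metrizable Lusin space with a $\sigma$-finite Borel measure $m$. Let $(\mathcal E,\mathcal F)$ be a densely defined bilinear form on real $L^2=L^2(E;m)$. We assume that, for some $\beta,\kappa\ge0$,
$$\|f\|:=\big(\mathcal E(f,f)+\beta\|f\|_2^2\big)^{1/2}$$
is a complete norm on $\mathcal F$, stronger than the $L^2$ norm, and that the sector condition holds:
$$|\mathcal E(f,g)-\mathcal E(g,f)|\le\kappa\,(\|f\|^2+\|g\|^2).\tag{1}$$
We assume that the semigroup $(T_t)$ of $\mathcal E$ is given by a right process $X$ with lifetime $\zeta$. Thus $\mathcal E$ is any lower bounded semi-Dirichlet form associated with a right process. Write $L$ for the generator, so that $\mathcal E(f,g)=(-Lf,g)$, and $R_\lambda$ for the resolvent.

Fix a bounded probability density $\varphi>0$. "Almost surely" and "in probability" refer to $\mathbb P=P_{\varphi m}$. Put $A^V_t=\int_0^tV(X_s)\,ds$.

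Call a Borel set $U$ *small* if it has a *cutoff*, that is, some $\chi\in\mathcal F$ with $0\le\chi\le1$ and $\chi=1$ on $U$. Then $m(U)<\infty$. Set
$$\mathcal D_U=\{f\in\mathcal F_b:f=0\text{ a.e. off }U\},\qquad \tau_U=\zeta\wedge\inf\{t:A_t^{1_{E\setminus U}}>0\}.$$
For a linear functional $\ell$ on $\mathcal D_U$, let
$$\|\ell\|_U=\sup\{|\ell(f)|:f\in\mathcal D_U,\ \|f\|\le1\}.$$
A function $V$ is identified with the functional $f\mapsto\int Vf\,dm$.

An *exhaustion* is an increasing sequence of small sets $U_n$ with $\tau_{U_n}\uparrow\zeta$ a.s. Exhaustions exist, and $\mathcal D=\bigcup_n\mathcal D_{U_n}$ is an algebra (Section 2). Adapting [ERST], call a linear functional $\ell$ on $\mathcal D$ a *local distribution* if $\|\ell\|_{U_n}<\infty$ for all $n$. The main example is $\ell_u=-\mathcal E(u,\cdot)$ with $u\in\mathcal F$.

### New results

**Theorem A.** *Let $\ell$ be a local distribution, $1<p<\infty$ and $\alpha\in\mathbb R$.*

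*(a) For each $t$ there is an a.s. unique random variable $N^\ell_t$ on $\{t<\zeta\}$ with the following property. For every $n$, if $V_k$ are bounded functions with $\|V_k-\ell\|_{U_n}\to0$, then $A_t^{V_k}\to N_t^\ell$ in probability on $\{t<\tau_{U_n}\}$.*

*(b) Put $P^\ell_tf(x)=E_x[e^{N^\ell_t}f(X_t);t<\zeta]$. Then $\|P^\ell_t\|_{p\to p}\le e^{\alpha t}$ for all $t>0$ if and only if*
$$\mathcal E(f,f^{p-1})-\ell(f^p)\ge-\alpha\|f\|_p^p\quad\text{whenever } f\ge0\text{ and }f,f^{p-1}\in\mathcal D.$$

*(c) $(P^\ell_t)$ is a strongly continuous semigroup on $L^p$ if and only if $\sup_{t\le1}\|P^\ell_t\|_{p\to p}<\infty$. In particular, the conditions in (b) imply strong continuity.*

For Dirichlet forms we show that $N^{\ell_u}_t$ is Fukushima's $N^u_t$. For semi-Dirichlet forms we take the limit in (a) as the definition of $N^u_t$; no pathwise decomposition is needed or claimed.

**Corollary B.** *Let $\mathcal E$ be any (non-symmetric) Dirichlet form associated with a right process, and let $u\in\mathcal F$. Then $Q^u(f,f)\ge-\alpha\|f\|_2^2$ on $\mathcal F_b$ if and only if $\|P^u_t\|_{2\to2}\le e^{\alpha t}$ for all $t>0$. In that case $(P^u_t)$ is strongly continuous on $L^2$.*

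The next theorem concerns the remaining implication $3\Rightarrow1$. Call $\mathcal E$ *local* if $\mathcal E(f,g)=0$ whenever $fg=0$.

**Theorem C.**

*(a) If $\mathcal E$ is local and $\|P^\ell_t\|_{2\to2}\le Me^{\omega t}$ for all $t>0$, then*
$$\ell(f^2)\le\mathcal E(f,f)+\kappa^2\|f\|^2+\omega\|f\|_2^2,\qquad f\in\mathcal D.\tag{2}$$
*Hence, if $(P^u_t)$ is strongly continuous on $L^2$, then $Q^{cu}$ is lower semi-bounded on $\mathcal D$ for $0\le c\le(1+\kappa^2)^{-1}$. For Dirichlet forms this holds on $\mathcal F_b$.*

*(b) For every $\kappa>0$ there are a local Dirichlet form satisfying (1) and $u\in\mathcal F$ such that $(P^u_t)$ is strongly continuous on $L^2$, but $Q^{cu}$ is not lower semi-bounded for any $c>(1+\kappa^2)^{-1}$.*

*(c) For every $\kappa>0$ there are a Dirichlet form on a countable set, satisfying (1) and having finite jumping measure, and $u\in\mathcal F$ such that $(P^{cu}_t)$ is strongly continuous on $L^2$ for every real $c$, but $Q^{cu}$ is not lower semi-bounded for any $c\ne0$.*

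The hypotheses of [MS] enter through the Beurling–Deny formula and LeJan's transformation rule. We use neither. Instead, a minimax argument dominates a distribution by the form plus an integrable function. Convexity then reduces both directions of Theorem A(b) to potentials that are functions.

## 2. Calculus for the form

We use standard facts from [MR, Ch. I] and [O, Chs. 1–2]. If $f\in\mathcal F$, then $|f|$ and $f^+\wedge1$ lie in $\mathcal F$. A sequence that is bounded in $\mathcal F$ and converges a.e. converges weakly in $\mathcal F$. With $\pi_\lambda(dx,dy)=\lambda^2m(dx)R_\lambda(x,dy)$, we have, for $f,g\in\mathcal F$,
$$\mathcal E(f,g)=\lim_{\lambda\to\infty}\lambda(f-\lambda R_\lambda f,g)=\lim_{\lambda\to\infty}\Big[\lambda(f,g)-\iint g(x)f(y)\,d\pi_\lambda\Big].\tag{3}$$

To obtain an exhaustion, let $h=R_{\beta+1}\varphi>0$. The sets $U_n=\{h>1/n\}$, made Borel by a change on null sets, have cutoffs $(nh)\wedge1$. The process $e^{-(\beta+1)t}h(X_t)$ is a nonnegative right-continuous supermartingale that is positive before $\zeta$. It is therefore bounded away from zero on compact subintervals of $[0,\zeta)$, so $\tau_{U_n}\uparrow\zeta$.

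Formula (3) immediately gives the following comparison principle.

**Lemma 1.** *Let $f_i,g_i\in\mathcal F$ be finitely many functions. If $\sum_i g_i(x)f_i(y)\ge0$ for all $x,y$, with equality for $x=y$, then $\sum_i\mathcal E(f_i,g_i)\le0$.*

For example, $\||f|\|\le\|f\|$.

**Lemma 2.** *(a) Let $\Phi:\mathbb R^n\to\mathbb R$ be positively homogeneous of degree one, with $|\Phi(x)-\Phi(y)|\le\sum c_i|x_i-y_i|$. If $f_i\in\mathcal F$, then $\Phi(f_1,\dots,f_n)\in\mathcal F$, with norm at most $\sum c_i\|f_i\|$.*

*(b) Let $U$ have cutoff $\chi$, and let $f\in\mathcal D_U$ with $|f|\le M$. If $\sigma(0)=0$ and $\sigma$ is $K$-Lipschitz on $[-M,M]$, then $\sigma(f)\in\mathcal D_U$ and*
$$\|\sigma(f)\|\le K(\|f\|+2M\|\chi\|).$$

*Proof.* (a) We use an $h$-transform. By the first Beurling–Deny criterion, the symmetric closed form $\|\cdot\|^2$ has a positive semigroup $\tilde T_t$, which decays exponentially. The function $k=\int_0^\infty\tilde T_t\varphi\,dt$ satisfies $k>0$ a.e. and $\tilde T_tk\le k$. Hence $v\mapsto\|kv\|^2$, with domain $k^{-1}\mathcal F$, is a symmetric Dirichlet form on $L^2(k^2m)$. For Dirichlet forms the asserted bound holds for every $\Phi$ with the stated Lipschitz property and $\Phi(0)=0$ [MR, Prop. I.4.11]. Apply it to the functions $f_i/k$ and use homogeneity.

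(b) Extend $\sigma$ continuously by constants outside $[-M,M]$. Put $\Phi(x,y)=y\sigma(x/y)$ for $y>0$, and $\Phi=0$ otherwise. Then $|\partial_x\Phi|\le K$, $|\partial_y\Phi|\le2KM$ and $\Phi(f,\chi)=\sigma(f)$. ∎

Taking $\sigma(s)=s^2$ and polarizing shows that $\mathcal D_U$ is an algebra. It also shows that products of families in $\mathcal D_U$ bounded in both $\mathcal F$ and $L^\infty$ are again so bounded.

## 3. Dominating a distribution by an integrable function

Fix a small set $U$ with cutoff $\chi$, and write $\tau=\tau_U$. Functions in $L^1(U)$ are extended by zero.

Bounded functions are $\|\cdot\|_U$-dense among the bounded functionals on $\mathcal D_U$. Indeed, the closure of $\mathcal D_U$ in $\mathcal F$ is a Hilbert space, and no nonzero element of it is annihilated by every bounded function.

**Lemma 3.** *If $\|\ell\|_U<1$, there is $W\in L^1_+(U)$ with $\|W\|_1\le C_0:=1+\|\chi\|$ and*
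$$\ell(f^2)\le\|f\|^2+\int Wf^2\,dm,\qquad f\in\mathcal D_U.$$

*Proof.* By density, $\ell=\sum_jc_jV_j$ with $c_j\ge0$, $\sum c_j\le1$, $V_j$ bounded and $\|V_j\|_U\le1$. It suffices to treat each $V_j$ and take $W=\sum c_jW_j$. So let $\ell=V$ be a bounded function on $U$ with $\|V\|_U\le1$. If $\|V\|_1\le C_0$, take $W=|V|$. Assume $\|V\|_1>C_0$.

The set $\mathcal W=\{W:0\le W\le|V|,\ \|W\|_1\le C_0\}$ is convex and weakly compact in $L^2$. The set $\mathcal R=\{f^2:f\in\mathcal D_U\}$ is a convex cone by Lemma 2(a). Lemma 1 and the Cauchy–Schwarz inequality give $\|\sqrt{f^2+g^2}\|^2\le\|f\|^2+\|g\|^2$. This is the convexity of $\rho\mapsto\|\sqrt\rho\|^2$ familiar from Donsker–Varadhan theory. Thus
$$F(W,\rho)=\int(V-W)\rho\,dm-\|\sqrt\rho\|^2$$
is affine and weakly continuous on the compact convex set $\mathcal W$, and concave on the convex set $\mathcal R$. Under these conditions the Kneser–Fan minimax theorem [Fa] gives $\min_W\sup_\rho F=\sup_\rho\min_WF$. It remains to find, for each $\rho$, some $W$ with $F(W,\rho)\le0$.

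Let $f=\sqrt\rho$. Choose $a\ge0$ and $\theta\in[0,1]$ so that $W=|V|(1_{\{\rho>a\}}+\theta1_{\{\rho=a\}})$ has integral $C_0$. Then
$$\int W\rho\,dm=C_0a+\int|V|(\rho-a)^+dm.$$
Apply Lemma 2(a) to $(f,\chi)$, with $\Phi(x,y)=\min(x^2/y,ay)$ for $y>0$ and $\Phi=0$ otherwise. This gives
$$\|\rho\wedge a\|\le2\sqrt a\,\|f\|+a\|\chi\|\le\|f\|^2+C_0a.$$
Therefore
$$\int V\rho\,dm\le\|\rho\wedge a\|+\int|V|(\rho-a)^+dm\le\|f\|^2+\int W\rho\,dm.\qquad∎$$

Fix $p\in(1,\infty)$ with conjugate exponent $q$. Call a linear functional $\ell$ on $\mathcal D_U$, bounded or not, *admissible* if
$$\ell(f^p)\le\mathcal E(f,f^{p-1})\quad\text{whenever }f\ge0\text{ and }f,f^{p-1}\in\mathcal D_U.$$
Admissible functionals form a convex set.

**Lemma 4.** *There are $\delta,C>0$, depending on $U$ and $p$, with the following property. If $\|\ell\|_U\le\delta$, then $\ell-W$ is admissible for some $W\in L^1_+(U)$ with $\|W\|_1\le C$.*

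*Proof.* Let $f\ge0$ with $f,f^{p-1}\in\mathcal D_U$, and put $\rho=f^p$. By Lemma 2, $\sqrt\rho\in\mathcal D_U$. Let $c=2/\max(p,q)$. If $p\ge2$, the arithmetic–geometric mean inequality gives
$$f^{p-1}(x)f(y)\le c\sqrt{\rho(x)\rho(y)}+(1-c)\rho(x)\chi(y),$$
with equality on the diagonal. If $p<2$, the same holds with last term $(1-c)\chi(x)\rho(y)$. Lemma 1 yields an inequality of Stroock–Varopoulos type:
$$\mathcal E(f,f^{p-1})\ge c\|\sqrt\rho\|^2-\ell_0(\rho).$$
Here $\ell_0(\rho)=c\beta\int\rho\,dm-(1-c)\mathcal E(\chi,\rho)$, with $\mathcal E(\rho,\chi)$ in place of $\mathcal E(\chi,\rho)$ if $p<2$. In both cases $\|\ell_0\|_U<\infty$.

Choose a bounded $V_0$ on $U$ with $\|\ell_0-V_0\|_U<c/2$, and let $\delta=c/2$. Lemma 3 applied to $(\ell+\ell_0-V_0)/c$ gives a function $W'$. Then $W=cW'+|V_0|$ has the required properties. ∎

## 4. Potentials that are functions

Let $V\in L^1(U)$ satisfy $V\le M$ for some $M\ge0$. Define
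$$S^V_tf(x)=E_x[e^{A^V_t}f(X_t);t<\tau],\qquad R^V_\lambda=\int_0^\infty e^{-\lambda t}S^V_t\,dt.$$
Since $\tau$ is a terminal time, $(S_t^V)$ is a measurable semigroup of bounded operators on the separable space $L^2$. It is therefore strongly continuous for $t>0$ [HP, Thm. 10.2.3]. Put
$$\mathcal E^V(f,g)=\mathcal E(f,g)-\int Vfg\,dm,\qquad \mathcal F^V=\{f\in\mathcal F\cap L^2(|V|m):f=0\text{ off }U\}\supset\mathcal D_U.$$
Part (b) of the next lemma is a version of the Lumer–Phillips criterion; compare [O] and [SV].

**Lemma 5.** *(a) For $\lambda>\beta+M$ and $\psi\in L^2$, the function $f=R^V_\lambda\psi$ lies in $\mathcal F^V$, and*
$$\mathcal E^V(f,g)+\lambda(f,g)=(\psi,g),\qquad g\in\mathcal F^V.\tag{4}$$

*(b) $\|S^V_t\|_{p\to p}\le1$ for all $t>0$ if and only if $V$ is admissible.*

*(c) If $W\in L^1_+(U)$, then a.s. $A^W_t<\infty$ for all $t<\tau$. If $W_k\to0$ in $L^1(U)$, then $A^{W_k}_t\to0$ in probability on $\{t<\tau\}$.*

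*Proof.* (a) Assume $\psi\ge0$. Let $V_n=V\vee(-n)$ on $U$ and $V_n=-n$ off $U$. By the Feynman–Kac formula for bounded potentials,
$$f_n=E_\cdot\int_0^\zeta e^{-\lambda t+A_t^{V_n}}\psi(X_t)\,dt$$
solves $\mathcal E(f_n,g)+((\lambda-V_n)f_n,g)=(\psi,g)$ for all $g\in\mathcal F$. Taking $g=f_n$ bounds $\|f_n\|^2+\int V_n^-f_n^2\,dm$ uniformly.

Since $f_n\downarrow f$, we get $f\in\mathcal F^V$ and $f_n\to f$ weakly in $\mathcal F$. Also $(V_n^-)^{1/2}f_n\to(V^-)^{1/2}f$ weakly in $L^2(U)$. For $g\in\mathcal F^V$ we have $(V_n^-)^{1/2}g\to(V^-)^{1/2}g$ strongly, and (4) follows.

Thus $R^V_\lambda$ restricts to the resolvent of the closed sectorial form $\mathcal E^V$ on the $L^2$-closure of $\mathcal F^V$. In particular, for $f,g\in\mathcal F^V$ and $\lambda\to\infty$,
$$\lambda R^V_\lambda f\to f\ \text{ in }L^2,\qquad \lambda(f-\lambda R_\lambda^Vf,g)\to\mathcal E^V(f,g).\tag{5}$$

(b) Contractivity and Hölder's inequality give $(f-\lambda R^V_\lambda f,f^{p-1})\ge0$, so $V$ is admissible by (5).

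Conversely, let $V$ be admissible. Take $0\le\psi\in L^1\cap L^\infty$ and $\lambda>\beta+M$. Then $f=R^V_\lambda\psi\in\mathcal D_U$. We claim that
$$(\psi-\lambda f,f^{p-1})\ge0.\tag{6}$$
For $p\ge2$, take $g=f^{p-1}\in\mathcal D_U$ in (4).

For $p<2$, let $\sigma(s)=s^q/q$ on $[0,1]$ and $\sigma(s)=s-1/p$ for $s\ge1$. This function is convex, and $s\sigma'-\sigma=(s\wedge1)^q/p$. The functions $\sigma$, $\sigma'$, $\sigma^{p-1}$ and $\eta=(s\sigma'-\sigma)\sigma^{p-1}$ are Lipschitz on $[0,\infty)$ and vanish at $0$. Put
$$f_\varepsilon=\varepsilon\sigma(f/\varepsilon),\quad g_\varepsilon=f_\varepsilon^{p-1},\quad a_\varepsilon=\sigma'(f/\varepsilon),\quad d_\varepsilon=a_\varepsilon f-f_\varepsilon.$$
All four lie in $\mathcal D_U$. By convexity, $f_\varepsilon(y)\ge a_\varepsilon(x)f(y)-d_\varepsilon(x)\chi(y)$, with equality on the diagonal. Multiply by $g_\varepsilon(x)$ and use admissibility and Lemma 1:
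$$0\le\mathcal E^V(f_\varepsilon,g_\varepsilon)\le\mathcal E^V(f,a_\varepsilon g_\varepsilon)-\mathcal E(\chi,d_\varepsilon g_\varepsilon)+\int Vd_\varepsilon g_\varepsilon\,dm.$$
Since $d_\varepsilon g_\varepsilon=\varepsilon^{p-1}\cdot\varepsilon\eta(f/\varepsilon)$, Lemma 2(b) shows that the last two terms are $O(\varepsilon^{p-1})$. By (4), the first term on the right equals $(\psi-\lambda f,a_\varepsilon g_\varepsilon)$. Letting $\varepsilon\to0$ and using bounded convergence on $U$ gives (6).

By (6) and Hölder's inequality, $\|\lambda R^V_\lambda\|_{p\to p}\le1$ for large $\lambda$. The Post–Widder formula gives $(\frac ntR^V_{n/t})^n\psi\to S^V_t\psi$ in $L^2$. Fatou's lemma now yields $\|S^V_t\|_{p\to p}\le1$.

(c) Let $\lambda=\beta+1$ and $h_\varepsilon=R_\lambda^{-\varepsilon W}1_U$, so that $0\le h_\varepsilon\le h_0\le1$. By (4),
$$\|h_0-h_\varepsilon\|^2\le\varepsilon\int Wh_\varepsilon(h_0-h_\varepsilon)\,dm\le\varepsilon\|W\|_1.$$
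On the other hand, $h_0-h_\varepsilon\ge E_\cdot\int_0^\tau e^{-\lambda s}1_{\{A^W_s=\infty\}}ds$ for every $\varepsilon>0$. So this expectation vanishes a.e., and the first assertion follows because $A^W$ is increasing.

For the second assertion, every subsequence has a further subsequence with $\sum|W_k|\in L^1$. Apply the first assertion to this sum. ∎

## 5. Proofs of Theorem A and Corollary B

**Step 1: construction of $N^\ell$.** Let $V_k$ be bounded functions with $\|V_k\|_U\to0$. Use Lemma 4 with $p=2$. Choose positive $\varepsilon_k\to0$ with $\|V_k/\varepsilon_k\|_U\le\delta$, and let $W_k$ be the corresponding functions. By Lemma 5(b), the variables $Z_k=\varepsilon_k^{-1}A_t^{V_k}-A_t^{W_k}$ satisfy
$$\mathbb E[e^{Z_k}\varphi(X_t);t<\tau]\le\|\varphi\|_2^2.$$
Since $\varphi>0$, the sequence $Z_k^+$ is bounded in probability on $\{t<\tau\}$. Now $A_t^{V_k}=\varepsilon_kZ_k+A_t^{\varepsilon_kW_k}$, so $(A_t^{V_k})^+\to0$ in probability there, by Lemma 5(c). The same argument applies to $-V_k$.

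Thus $V\mapsto A^V_t1_{\{t<\tau\}}$ is continuous from $\|\cdot\|_U$ to convergence in probability. By density it has a unique continuous linear extension $\ell\mapsto N^\ell_t$. Both $\|\cdot\|_U$ and $\tau_U$ increase with $U$, so the extensions for the sets $U_n$ are consistent. This proves (a).

Since $\mathbb P\circ\theta_t^{-1}\ll\mathbb P$ for the shift $\theta_t$, additivity passes to the limit:
$$N^\ell_{t+s}=N^\ell_t+N^\ell_s\circ\theta_t\quad\text{a.s. on }\{t+s<\zeta\}.$$
Hence $(P_t^\ell)$ has the semigroup property on nonnegative functions.

**Step 2: approximation.** Fix $U=U_n$. For $W\in L^1_+(U)$, write
$$S_t^{\ell,W}f(x)=E_x[e^{N_t^\ell-A_t^W}f(X_t);t<\tau],\qquad S_t^\ell=S_t^{\ell,0}.$$
Choose bounded $V_k$ on $U$ with $\|V_k-\ell\|_U\le\delta/k$, and set $\ell_k=k(V_k-\ell)$. By Lemma 4, $\ell_k-W_k$ is admissible for some $W_k\ge0$ with $\|W_k\|_1\le C$. With $s_k=k/(k+1)$, put
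$$Y_k=\frac{kV_k-W_k}{k+1}=s_k\ell+(1-s_k)(\ell_k-W_k).\tag{7}$$
Each $Y_k$ is a function in $L^1(U)$ that is bounded above. We have $\int Y_k\rho\,dm\to\ell(\rho)$ for $\rho\in\mathcal D_U$. By Step 1 and Lemma 5(c), $A_t^{Y_k}\to N_t^\ell$ in probability on $\{t<\tau\}$.

**Step 3: admissibility implies contractivity.** Suppose that $\ell-W$ is admissible, where $W\in L^1_+(U)$. By (7) and convexity, so is the function $Y_k-s_kW$. Its semigroup is contractive on $L^p$ by Lemma 5(b). Fatou's lemma along an a.s. convergent subsequence gives
$$(S_t^{\ell,W}f,g)\le\|f\|_p\|g\|_q,\qquad f,g\ge0.$$
This argument applies to every functional with finite norm $\|\cdot\|_U$.

**Step 4: contractivity implies admissibility.** By (7) and linearity,
$$A_t^{Y_k}=s_kN_t^\ell+(1-s_k)(N_t^{\ell_k}-A_t^{W_k})\quad\text{on }\{t<\tau\}.$$
Hölder's inequality and Step 3, applied to $\ell_k-W_k$, give
$$(S_t^{Y_k}f,g)\le(S_t^\ell f,g)^{s_k}\,(\|f\|_p\|g\|_q)^{1-s_k},\qquad f,g\ge0.\tag{8}$$
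This holds for every local distribution $\ell$. If $S^\ell$ is contractive on $L^p$, then so is $S^{Y_k}$. By Lemma 5(b) each $Y_k$ is admissible, and hence so is the limit $\ell$.

For $f\ge0$, the functions $S_t^\ell f$ corresponding to $U_n$ increase to $P_t^\ell f$. So Steps 3 and 4 prove (b) for $\alpha=0$. For general $\alpha$, subtract the constant function $\alpha$ from $\ell$.

**Step 5: strong continuity.** A strongly continuous semigroup is locally bounded. For the converse, let $0\le f,g\in L^1\cap L^\infty$. As $t\to0$,
$$\mathbb E[(f(X_t)-f(X_0))^2]=(T_tf^2,\varphi)-2(T_tf,f\varphi)+(f^2,\varphi)\to0.$$
Also $A_t^{Y_k}\to0$ a.s. on $\{\tau>0\}$, by Lemma 5(c). Fatou's lemma gives
$$\liminf_{t\to0}(S_t^{Y_k}f,g)\ge E_m[(fg)(X_0);\tau>0].$$
Insert this in (8), let $k\to\infty$, and then let $n\to\infty$. We obtain
$$\liminf_{t\to0}(P_t^\ell f,g)\ge(f,g).\tag{9}$$
The function $t\mapsto(P^\ell_tf,g)$ is measurable, because it is the increasing limit in $n$ and $j$ of $\lim_kE_m[g(X_0)(e^{A_t^{V_k}}\wedge j)f(X_t);t<\tau_{U_n}]$.

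Assume $\sup_{t\le1}\|P_t^\ell\|_{p\to p}<\infty$, and define $B_r=r^{-1}\int_0^rP_t^\ell\,dt$ as a weak integral. The operators $B_r$ commute with $P_t^\ell$, and $\|P_t^\ell B_r-B_r\|_{p\to p}\to0$ as $t\to0$.

By reflexivity, $(B_s)$ has a cluster point $\Pi$ in the weak operator topology as $s\to0$. Then $B_r\Pi=B_r$ for every $r$, so $\Pi^2=\Pi$. By (9), $D=\Pi-I$ is a positive operator. Since $D^2+D=0$, we get $D=0$.

Therefore the span of the ranges of the $B_r$ is weakly dense in $L^p$, hence dense. On this span $P_t^\ell\to I$ strongly. This proves (c). ∎

**Proof of Corollary B.** Choose $u_k=R_1g_k\to u$ in $\mathcal F$, with $g_k\in L^2\cap L^\infty$. Then $V_k=Lu_k$ is bounded, $N^{u_k}=A^{V_k}$, and $\|V_k-\ell_u\|_U\to0$ for every small $U$.

For Dirichlet forms one has the standard estimates $E_m[\tilde w(X_t)^2]\le\|w\|_2^2$ and $E_m[(M_t^w)^2]\le2t\,\mathcal E(w,w)$; see [MR, §VI.2]. Taking $w=u-u_k$ gives $N_t^{u_k}\to N_t^u$ in $L^2(P_m)$. So $N_t^u=N_t^{\ell_u}$ on $\{t<\zeta\}$, for every choice of exhaustion.

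By Theorem A, it remains only to extend the form inequality from $\mathcal D$ to $\mathcal F_b$. Since $\||f|\|\le\|f\|$, we may assume $f\ge0$. The sets $U_n\cup\{f>1/n\}$ also form an exhaustion, so the inequality holds for $f_n=(f-1/n)^+$. We have $f_n\to f$ a.e., $\|f_n\|\le\|f\|$ and $\|f_n^2\|\le2\|f\|_\infty\|f\|$. Hence $f_n\to f$ strongly and $f_n^2\to f^2$ weakly in $\mathcal F$, and the inequality passes to the limit. ∎

## 6. Proof of Theorem C(a)

We test a positive supersolution $h$ against $f^2/h$, as in the Allegretto–Piepenbrink argument; compare [Fi]. The next lemma measures the cost of non-symmetry by applying the sector condition to imaginary exponential twists.

**Lemma 6.** *If $\mathcal E$ is local, $0\le f\in\mathcal D_U$ and $\psi\in\mathcal D_U$, then*
$$\mathcal E(fe^\psi,fe^{-\psi})\le\mathcal E(f,f)+\kappa^2\|f\|^2.$$

*Proof.* Let $\nu_\lambda$ be the image of the finite measure $f(x)f(y)\pi_\lambda(dx,dy)$ under $s=\psi(y)-\psi(x)$. These measures are supported in a fixed compact interval. For $j=1,2$, the kernel $f(x)f(y)s^j$ vanishes on the diagonal and is a finite sum of products of elements of $\mathcal D_U$. By (3), the finite limits
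$$b=\lim_\lambda\int s\,d\nu_\lambda,\qquad d=\tfrac12\lim_\lambda\int s^2\,d\nu_\lambda\ge0$$
exist.

Given $\varepsilon>0$, choose a finite Lipschitz partition of unity $(\sigma_i)$ on the range of $\psi$, with supports of diameter less than $\varepsilon/2$. Put $f_i=f\sigma_i(\psi)\in\mathcal D_U$. By (3) and locality,
$$\nu_\lambda(|s|\ge\varepsilon)\le\sum_{i,j:\ f_if_j=0}\iint f_i(x)f_j(y)\,d\pi_\lambda\to0.$$

Extend $\mathcal E$ complex bilinearly. By (3) and Taylor's formula, for $z\in\mathbb C$,
$$\Psi(z):=\mathcal E(fe^{z\psi},fe^{-z\psi})+\beta\|f\|_2^2=\|f\|^2-\lim_\lambda\int(e^{zs}-1)\,d\nu_\lambda=\|f\|^2-bz-dz^2.$$
For real $\xi$, write $fe^{i\xi\psi}=v+iw$ with $v,w$ real. Then
$$\Psi(i\xi)=\|v\|^2+\|w\|^2+i\big(\mathcal E(w,v)-\mathcal E(v,w)\big).$$
So (1) gives $|b\xi|\le\kappa(\|f\|^2+d\xi^2)$ for all $\xi$, and therefore $|b|\le2\kappa\|f\|\sqrt d$. It follows that
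$$\Psi(1)\le\|f\|^2+2\kappa\|f\|\sqrt d-d\le(1+\kappa^2)\|f\|^2.\qquad∎$$

**Reduction to functions.** Fix $U=U_n$. By (8) with $p=2$, we have $\|S_t^{Y_k}\|_{2\to2}\le(Me^{\omega t})^{s_k}$. Also $\int Y_kf^2dm\to\ell(f^2)$ for $f\in\mathcal D_U$. So it suffices to prove (2) on $\mathcal D_U$ for a function $V\in L^1(U)$, bounded above, that satisfies $\|S_t^V\|_{2\to2}\le Me^{\omega t}$. We may assume $f\ge0$.

**The supersolution.** Let $\lambda>\omega$ and $h=R_\lambda^Vf$. By the resolvent identity, $h=R^V_\mu(f+(\mu-\lambda)h)$ for large $\mu$. Hence $h\in\mathcal F^V$ and
$$\mathcal E^V(h,g)+\lambda(h,g)=(f,g),\qquad g\in\mathcal F^V.\tag{10}$$
Since $h\ge R^V_\mu f$ for $\mu\ge\lambda$, (5) shows that $h>0$ a.e. on $\{f>0\}$.

Let $\Lambda(a,b)=a^+b^+/(a^++b^+)$, with $0/0=0$. It is homogeneous and $1$-Lipschitz in each variable. For $\varepsilon,\delta>0$, put
$$H=h+\varepsilon\chi,\qquad r=\frac f{h+\varepsilon},\qquad v=\frac f{r+\delta},\qquad w=f(r+\delta).$$
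Since $h/(h+\varepsilon)=\varepsilon^{-1}\Lambda(h,\varepsilon\chi)\in\mathcal D_U$, we have $r,v,w\in\mathcal D_U$.

Where $f>0$, we have $1/v=1/H+\delta/f$. The Cauchy–Schwarz inequality therefore gives
$$(r(x)+\delta)^2v(y)\le r(x)^2H(y)+\delta f(y),$$
with equality on the diagonal. Multiply by $v(x)$ and apply Lemma 1. Then apply Lemma 6 with $\psi=-\log(1+r/\delta)$. This gives
$$\mathcal E(H,r^2v)+\mathcal E(f,\delta v)\le\mathcal E(v,w)\le\mathcal E(f,f)+\kappa^2\|f\|^2.$$

**Passing to the limit.** As $\delta\to0$, the functions $\delta v=\Lambda(f,\delta H)$ stay bounded in $\mathcal F$ and $L^\infty$ and tend to zero a.e. Hence $\delta v\to0$ and $r^2v=r(f-\delta v)\to rf$, both weakly in $\mathcal F$. Moreover $\mathcal E(\chi,rf)\ge0$ by (3), because $\mu R_\mu\chi\le1=\chi$ on $U$. Consequently
$$\mathcal E(h,rf)\le\mathcal E(H,rf)\le\mathcal E(f,f)+\kappa^2\|f\|^2.$$
Taking $g=rf\ge0$ in (10), we obtain
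$$\int(V-\lambda)f^2\frac h{h+\varepsilon}\,dm\le\mathcal E(f,f)+\kappa^2\|f\|^2.$$
Letting $\varepsilon\downarrow0$ and then $\lambda\downarrow\omega$ proves (2).

A strongly continuous semigroup satisfies a bound of the form $Me^{\omega t}$. The right side of (2) equals $(1+\kappa^2)\|f\|^2+(\omega-\beta)\|f\|_2^2$, which gives the assertion about $Q^{cu}$. For Dirichlet forms it extends to $\mathcal F_b$ as in the proof of Corollary B. ∎

## 7. Proofs of Theorem C(b) and C(c)

### The constant $1+\kappa^2$ is optimal

We use an inverse-square potential. Generation of semigroups by operators of this type is studied in [MOSS].

Choose $\gamma\in(0,1)$ with $\kappa=\gamma/\sqrt{1-\gamma^2}$. Let $E=(0,1)$ and $m=r^{2-\gamma}dr$. Let $X$ be the three-dimensional Bessel process with generator $L=\partial_r^2+2r^{-1}\partial_r$, killed at $1$. Define $\mathcal E(f,g)=(-Lf,g)$ on $C_c^\infty(0,1)$.

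Substitute $r=e^{-x}$ and $f(r)=r^{-(1-\gamma)/2}F(x)$, and likewise for $g$. With $c_0=(1-\gamma^2)/4$, we get
$$\mathcal E(f,g)=\int_0^\infty(F'G'+\gamma F'G+c_0FG)\,dx,\qquad \|f\|_2^2=\int_0^\infty F^2e^{-2x}dx.$$
The closure is a local form whose domain corresponds to $H^1_0(0,\infty)$. It satisfies (1) with $\beta=0$, since
$$\gamma\Big|\int(F'G-FG')\,dx\Big|\le\frac\gamma{2\sqrt{c_0}}(\|f\|^2+\|g\|^2),\qquad \frac\gamma{2\sqrt{c_0}}=\kappa.$$

The resolvent of this form is the limit of the Dirichlet resolvents on $(1/n,1-1/n)$, so the form is associated with $X$. The formal adjoint $\hat Lg=r^\gamma L(r^{-\gamma}g)$ satisfies $\hat L1=\gamma(\gamma-1)r^{-2}\le0$. By the maximum principle the adjoint resolvent is also sub-Markovian. So $\mathcal E$ is a Dirichlet form.

Let $u=\frac14\log r$. It corresponds to $-\frac14xe^{-(1-\gamma)x/2}\in H^1_0(0,\infty)$, so $u\in\mathcal F$. Since $Lu=1/(4r^2)$, we have $N_t^u=\frac14\int_0^tX_s^{-2}ds$ for $t<\zeta$, and
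$$Q^{cu}(f,f)=\int_0^\infty\big(F'^2+(c_0-c/4)F^2\big)dx.$$
If $c>4c_0=(1+\kappa^2)^{-1}$, this is negative for some $F\in C_c^\infty(0,\infty)$. Translating $F$ to infinity preserves this value while $\|f\|_2\to0$. So $Q^{cu}$ is not lower semi-bounded.

The absolute continuity relation between Bessel processes [RY, Ch. XI, (1.22)] gives
$$P_t^uf=r^{-1/2}K_t(r^{1/2}f),$$
where $K_t$ is the semigroup of $\partial_r^2+r^{-1}\partial_r$ killed at $1$. View functions of $r$ as radial functions on $\mathbb R^2$. Then $K_t$ is dominated by the planar heat semigroup, and hence by the Hardy–Littlewood maximal operator. By Muckenhoupt's theorem [Mu], the latter is bounded on $L^2(\mathbb R^2,|z|^{-\gamma}dz)$. Since
$$\|f\|_2^2=\int_0^1|r^{1/2}f|^2\,r^{-\gamma}\,r\,dr,$$
we get $\sup_t\|P_t^u\|_{2\to2}<\infty$. Theorem A(c) gives strong continuity. ∎

### No converse holds for jump processes

Choose $\gamma\in(0,1)$ with $\tan(\pi\gamma/2)=\kappa$. Write $(1-z)^\gamma=1-\sum_{j\ge1}a_jz^j$, where $a_j>0$ and $\sum a_j=1$. Let $B_n$ be the upper triangular $n\times n$ matrix with diagonal entries $1$ and entries $B_n(i,i+j)=-a_j$. Its row and column sums are positive.

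The matrix $B_n$ is a compression of the Toeplitz operator with symbol $(1-e^{i\xi})^\gamma$. So its numerical range lies in the sector $|\arg z|\le\pi\gamma/2$. Moreover,
$$\delta_n:=\frac1n\langle B_n\mathbf 1,\mathbf 1\rangle=\frac1n\sum_{i=0}^{n-1}\sum_{j>i}a_j\to0,\qquad \delta_n\ge\frac1n.$$

Let $E$ be the disjoint union of blocks $E_n=\{1,\dots,n\}$, and let $\eta_n=(n2^n)^{-2}$. On $E_n$ define
$$m(i)=\varepsilon_n\eta_n^{\,n+1-i},\qquad \mathcal E_n(f,g)=\varepsilon_n\langle B_nf,g\rangle,\qquad u=(-1)^n\sqrt{\delta_n}\,B_n^{-1}\mathbf 1.$$
The direct sum $\mathcal E=\bigoplus_n\mathcal E_n$ is a Dirichlet form satisfying (1), say with $\beta=1$. Choose $\varepsilon_n>0$ so small that $u\in\mathcal F$ and $\sum n\varepsilon_n<\infty$. The jumping measure is then finite.

Let $c\ne0$. For large $n$ with $(-1)^nc<0$,
$$\frac{Q^{cu}(1_{E_n},1_{E_n})}{m(E_n)}=\frac{n\varepsilon_n(\delta_n-|c|\sqrt{\delta_n})}{m(E_n)}\le-\frac{|c|}{2\sqrt n\,\eta_n}.$$
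The right side tends to $-\infty$, so $Q^{cu}$ is not lower semi-bounded.

On $E_n$ the chain only moves to larger indices or is killed. Its holding rate at $i$ is $q_i=\varepsilon_n/m(i)$, and $|Lu(i)|=\sqrt{\delta_n}\,q_i$. Fix $c\in\mathbb R$ and let $n$ be so large that $|c|\sqrt{\delta_n}\le1/2$.

Given the sequence of visited states, each of the at most $n$ holding times contributes a factor at most $2$ to the expectation of $\exp\int_0^\zeta|cLu(X_s)|\,ds$. So the entries of $P_t^{cu}$ on $E_n$ satisfy
$$p_t(i,j)=0\ \ (j<i),\qquad p_t(i,i)\le1,\qquad p_t(i,j)\le2^n\ \ (j>i).$$
In the natural orthonormal basis of $L^2(E_n;m)$, the entries above the diagonal become
$$p_t(i,j)\sqrt{m(i)/m(j)}\le2^n\sqrt{\eta_n}=1/n.$$
Hence $P_t^{cu}$ has norm at most $2$ on this block for all $t$. The finitely many remaining blocks are finite-dimensional, so $\sup_{t\le1}\|P_t^{cu}\|_{2\to2}<\infty$. By Theorem A(c), $(P_t^{cu})$ is strongly continuous. ∎

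## References

- **[CFKZ]** Z.-Q. Chen, P. J. Fitzsimmons, K. Kuwae, T.-S. Zhang, On general perturbations of symmetric Markov processes, *J. Math. Pures Appl.* 92 (2009).
- **[CMS]** C.-Z. Chen, Z.-M. Ma, W. Sun, On Girsanov and generalized Feynman–Kac transformations for symmetric Markov processes, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 10 (2007).
- **[CS]** C.-Z. Chen, W. Sun, Strong continuity of generalized Feynman–Kac semigroups: necessary and sufficient conditions, *J. Funct. Anal.* 237 (2006).
- **[ERST]** M. Erbar, C. Rigoni, K.-T. Sturm, L. Tamanini, Tamed spaces – Dirichlet spaces with distribution-valued Ricci bounds, arXiv:2009.03121.
- **[Fa]** K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953).
- **[Fi]** P. J. Fitzsimmons, Hardy's inequality for Dirichlet forms, *J. Math. Anal. Appl.* 250 (2000).
- **[HM]** X. Han, L. Ma, On generalized Feynman–Kac transformation for Markov processes associated with semi-Dirichlet forms, *Acta Math. Sci. Ser. B* 36 (2016).
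- **[HP]** E. Hille, R. S. Phillips, *Functional Analysis and Semi-Groups*, AMS, 1957.
- **[MOSS]** G. Metafune, N. Okazawa, M. Sobajima, C. Spina, Scale invariant elliptic operators with singular coefficients, arXiv:1405.5657.
- **[MR]** Z.-M. Ma, M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.
- **[MS]** L. Ma, W. Sun, On the generalized Feynman–Kac transformation for nearly symmetric Markov processes, *J. Theoret. Probab.* 25 (2012); arXiv:1001.0203.
- **[Mu]** B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, *Trans. Amer. Math. Soc.* 165 (1972).
- **[O]** E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.
- **[RY]** D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
- **[SV]** Z. Sobol, H. Vogt, On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators I, *J. Funct. Anal.* 193 (2002).
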